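\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rk}{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Sp{\mathbb S}\def\bN{\mathbf N}
\def\s{\sigma}\def\La{\Lambda}\def\la{\lambda}\def\ka{\kappa}\def\e{\epsilon}\def\p{\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Vol}{Vol}

\title[Optimal remainders for heat kernels and Green's functions]{Optimal remainders for heat kernels and Green's functions on manifolds with Euclidean volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find the optimal error term in the asymptotic formulas of Colding--Minicozzi and Li--Tam--Wang for the Green function and the heat kernel of an $n$-manifold with nonnegative Ricci curvature and Euclidean volume growth. It is the power $\frac1{n-2}$ of the volume ratio remainder, with an extra logarithm when $n=3$. We also show that the Li--Yau estimate for the Green function is an equality up to errors which are $q$-summable over all dyadic scales, and we determine the exact range of $q$.
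\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a complete, connected, noncompact Riemannian manifold of dimension $n\ge3$ with $\Ric\ge0$. Write $V_x(r)$ for the volume of the ball $B(x,r)$, and $B_n$ for the volume of the unit ball of $\R^n$. By the Bishop--Gromov theorem the ratio
\[
\s_x(r)=\frac{V_x(r)}{B_nr^n}
\]
decreases from $1$ to a limit $\s$ which does not depend on $x$, the \emph{asymptotic volume ratio}. One says that $M$ has \emph{Euclidean volume growth}, or EVG, when $\s>0$.

Let $H(x,y,t)$ be the heat kernel of such a manifold, and for $0<\alpha<n$ let
\begin{equation}\label{Ga}
G_\alpha(x,y)=\frac1{\Gamma(\alpha/2)}\int_0^\infty t^{\frac\alpha2-1}H(x,y,t)\,dt,
\end{equation}
so that $G=G_2$ is the minimal Green function. On $\R^n$ these kernels are $E(d,t)=(4\pi t)^{-n/2}e^{-d^2/4t}$ and $c_\alpha d^{\alpha-n}$, where $d=d(x,y)$ and $c_2^{-1}=n(n-2)B_n$.

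Li and Yau \cite{ly} proved that $G$ is comparable to $d^2/V_x(d)$, and Li \cite{li} found the large time limit of $H$. In 1997 Colding and Minicozzi \cite{cm} showed that
\begin{equation}\label{CM}
\s\, G(x,y)\sim c_2\,d^{2-n},\qquad d\to\infty,
\end{equation}
and that the gradients of the two sides are asymptotic in $L^2$ on large annuli. In the same year Li, Tam and Wang \cite{ltw} gave bounds for $H$ which imply \eqref{CM}, as well as $\s H\sim E$ for $d\to\infty$, $d^2\le Ct$. Their bounds were extended to metric measure spaces in \cite{hli}.

The speed of convergence in \eqref{CM} was studied by Fontana, Morpurgo and Qin \cite{fmq}, in connection with sharp Moser--Trudinger inequalities. They introduced the \emph{volume ratio remainder}
\[
\La_x(r)=\s_x(r)-\s,
\]
and bounded the errors for $H$ and $G_\alpha$ by a multiple of $\widetilde\La_x(d)=\min_{s>0}\big(s+s^{-2n}\La_x(s^{2n+1}d)\big)$, and the $L^2$ errors for the gradients by a multiple of $\widetilde\La_x^{1/2}$. As far as we know these are the best rates available. Note that $\widetilde\La_x\ge\La_x^{1/(2n+1)}$.

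In this paper we determine the true rates. For $0\le\la\le1$ put
\[
\Phi(\la)=\la^{\frac1{n-2}},\quad \Psi(\la)=\la^{\frac{n+1}{2(n-1)}}\quad\text{if }n\ge4,\qquad\qquad \Phi(\la)=\Psi(\la)=\la\log\frac e\la\quad\text{if }n=3,
\]
and let $A_{r,R}=\{y:r\le d(x,y)\le R\}$.

\begin{theorem}\label{main1}
Let $M$ have dimension $n\ge3$, $\Ric\ge0$ and EVG. There is $C$, depending only on $n$ and $\s$, such that for all $x\ne y$ and all $t,r>0$, with $d=d(x,y)$,
\begin{align}
\big|\s H(x,y,t)-E(d,t)\big|&\le C\,\Phi\big(\La_x(d+\sqrt t)\big)\,E(d,2t),\label{H1}\\
\big|\s G(x,y)-c_2d^{2-n}\big|&\le C\,\Phi\big(\La_x(d)\big)\,d^{2-n},\label{G1}\\
\bigg(\fint_{A_{r,2r}}\big|\nabla_y\big(\s G(x,y)-c_2d^{2-n}\big)\big|^2d\mu(y)\bigg)^{\frac12}&\le C\,\Psi\big(\La_x(r)\big)\,r^{1-n}.\label{DG1}
\end{align}
The analogue of \eqref{G1} holds for $G_\alpha$, $0<\alpha<n$, with $C$ depending also on $\alpha$.

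These rates are sharp. For each $n\ge3$ and each $\s\in(0,1)$ there is a complete metric on $\R^n$, with $\Ric\ge0$ and asymptotic volume ratio $\s$, such that for every $x$
\begin{equation}\label{S1}
\limsup_{y\to\infty}\frac{\s G(x,y)-c_2d^{2-n}}{\Phi(\La_x(d))\,d^{2-n}}>0,\qquad 
\limsup_{r\to\infty}\frac{\text{\rm left side of \eqref{DG1}}}{\La_x(r)^{\frac{n+1}{2(n-1)}}\,r^{1-n}}>0.
\end{equation}
\end{theorem}

Thus $\Phi$ cannot be replaced in \eqref{G1} by an increasing function which is $o(\Phi)$ at $0$, even if $C$ may depend on $M$ and $x$. The same is true of \eqref{H1}, since \eqref{G1} is its integral in $t$. In particular the logarithm is needed when $n=3$. Estimate \eqref{DG1} is optimal for $n\ge4$, whereas for $n=3$ we prove its optimality only up to the logarithmic factor.

Suppose for example that $\La_x(r)\le Cr^{-a}$, where necessarily $a\le1$ unless $M=\R^n$ (see Lemma \ref{Lam}). The relative error in \eqref{CM} given by \cite{fmq} is $O\big(d^{-\frac a{(1+a)(2n+1)}}\big)$. Theorem \ref{main1} gives $O\big(d^{-\frac a{n-2}}\big)$ for $n\ge4$ and $O(d^{-a}\log d)$ for $n=3$.

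In general $\La_x$ can tend to $0$ arbitrarily slowly. Our second theorem shows that this slowness only reflects the choice of the normalizing constant. If $\s$ is replaced by the volume ratio at the relevant scale, then the errors obey a bound which is the same for all manifolds with given $n$ and $\s$. Let $\theta_x(r)$ be the ratio between the area of $\p B(x,r)$ and that of the Euclidean sphere (see Section \ref{back}). It also decreases from $1$ to $\s$. Put
\begin{equation}\label{delta}
\delta_x(r)=\int_0^\infty\min\Big\{\frac sr,\frac rs\Big\}\,|d\theta_x(s)|,\qquad\text{so that}\qquad\int_0^\infty\delta_x(r)\frac{dr}r=2(1-\s).
\end{equation}

\begin{theorem}\label{main2}
Under the assumptions of Theorem \ref{main1} there is $C=C(n,\s)$ such that for all $x\ne y$ and $t>0$, with $R=d+\sqrt t$,
\begin{align}
\big|\s_x(R)H(x,y,t)-E(d,t)\big|&\le C\,\Phi\big(\delta_x(R)\big)E(d,2t),\label{H2}\\
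\mathcal E(x,y):=\Big|\,n(n-2)\frac{V_x(d)}{d^2}\,G(x,y)-1\Big|&\le C\,\Phi\big(\delta_x(d)\big).\label{G2}
\end{align}
If $n\ge4$ and $q\ge n-2$, or if $n=3$ and $q>1$, then for every $x\in M$
\begin{equation}\label{sum}
\sum_{k\in\mathbb Z}\ \sup_{2^k\le d(x,y)\le2^{k+1}}\mathcal E(x,y)^q\le C(n,\s,q).
\end{equation}
This range of $q$ is sharp. For each $n\ge3$ and $\s\in(0,1)$ there is a complete metric on $\R^n$, with $\Ric\ge0$ and asymptotic volume ratio $\s$, for which the series diverges for every $x$ and every other $q>0$.
\end{theorem}

Theorem \ref{main2} covers small and intermediate distances as well as large ones. It is uniform in the pole and requires no bounded geometry. For other recent quantitative results involving $G$, under different smallness assumptions, see \cite{bp} and \cite{hlz}.

The proofs start from the defect in the Laplacian comparison theorem, which is a positive measure $\ka$ of total mass $1-\s$. Keeping this defect in the argument of Cheeger and Yau \cite{chy} one gets exact formulas for $H$ and $G$, the second of which is
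\[
G(x,y)=c_2d^{2-n}+\int_MG(y,z)\,d\ka(z).
\]
In Sections \ref{heat} and \ref{reduction} we use them to reduce both theorems to an estimate for the potential of the part of $\ka$ which lies in an annulus. If this part has mass $\la$, the fact that $d$ is Lipschitz gives the bound $\la^{1/(n-1)}$, much as in the excess estimate of Abresch and Gromoll \cite{ag}.

The main point, in Section \ref{potential}, is to gain one dimension. As in \cite{cc} we replace $d^{2-n}$ by a harmonic function $b^{2-n}$. The equation $|\nabla d|=1$ becomes a transport inequality for $d-b$ along the flow of $\nabla b$, with source $1-|\nabla b|^2$. A subharmonicity formula of Colding \cite{c} shows that this source is dominated by the potential of a measure of mass $C\la$. We then integrate over tubes of flow lines, in the spirit of the classical length-area method. Integration along a line turns the Newtonian kernel of dimension $n$ into that of dimension $n-1$, which explains both the exponent $\frac1{n-2}$ and the logarithm.

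The examples are built in Section \ref{sharp}. We join two cones by a layer foliated by umbilic hypersurfaces of constant mean curvature, which acts on the geodesics from $x$ as a small converging lens. Infinitely many such lenses are placed in one manifold by the slow deformation technique of Perelman \cite{p} and Colding--Naber \cite{cn}.

\section{Background notation}\label{back}

Until the end of Section \ref{ineq}, $M$ is as in Theorem \ref{main1} and $\mu$ is its Riemannian measure. The letters $C,c$ denote positive constants depending only on $n$ and $\s$. We have $\s B_nr^n\le V_z(r)\le B_nr^n$ for all $z,r$, and the estimates of \cite{ly}, \cite{g} (see also \cite[Section 3.1]{fmq}) give
\begin{equation}\label{gauss}
\big(H+\sqrt t\,|\nabla_z H|+t|\p_tH|\big)(z,y,t)\le Ct^{-\frac n2}e^{-d(z,y)^2/5t}.
\end{equation}
Hence
\begin{equation}\label{rough}
G(z,y)\le Cd(z,y)^{2-n},\qquad|\nabla_zG(z,y)|\le Cd(z,y)^{1-n}.
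\end{equation}
The potential of a measure $\nu$ is $G\nu(y)=\int G(y,z)\,d\nu(z)$.

Fix $x\in M$, write $d=d(x,\cdot)$, and drop the subscript from $\La_x,\theta_x,\delta_x$. For a unit vector $\xi\in S_x\subset T_xM$ let $t^{n-1}\Theta(t,\xi)\,dt\,d\xi$ be the volume element in polar coordinates, with $\Theta(t,\xi)=0$ from the cut time of $\xi$ onwards. By Bishop's theorem $\Theta$ is nonincreasing in $t$. It is right continuous, $\Theta(0,\xi)=1$, and
\[
\theta(r)=\frac1{nB_n}\int_{S_x}\Theta(r,\xi)\,d\xi,\qquad \s_x(r)=\frac n{r^n}\int_0^rs^{n-1}\theta(s)\,ds .
\]
We define the positive measure $\ka$ on $M\setminus\{x\}$ by the Stieltjes integral
\begin{equation}\label{kappa}
\int_M\varphi\,d\ka=\frac1{nB_n}\int_{S_x}\int_0^\infty\varphi(\exp_xt\xi)\,\big(-d_t\Theta(t,\xi)\big)\,d\xi .
\end{equation}
Its image under $d$ is $|d\theta|$. Therefore
\begin{equation}\label{k1}
\theta(r)=1-\ka\{d\le r\}=\s+\ka\{d>r\},\qquad\delta(r)=\int_M\min\Big\{\frac dr,\frac rd\Big\}d\ka\le1,
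\end{equation}
\begin{equation}\label{k2}
0\le\s_x(r)-\theta(r)=\int_{d\le r}\Big(\frac dr\Big)^nd\ka\le\delta(r),\qquad\ka\{d>r\}\le\La(r),
\end{equation}
and for all $r,r'>0$
\begin{equation}\label{k3}
\max\big\{\delta(r'),|\theta(r')-\theta(r)|\big\}\le\max\Big\{\frac r{r'},\frac{r'}r\Big\}\,\delta(r).
\end{equation}

\begin{lemma}\label{lap}
Let $k(a,s)=nB_na^nE(a,s)/(2s)$. In the sense of distributions
\begin{equation}\label{lapl}
\Delta(c_2d^{2-n})=\ka\quad\text{on }M\setminus\{x\},\qquad(\Delta-\p_s)E(d,s)=k(d,s)\,\ka\quad\text{on }M.
\end{equation}
Moreover, for $z\ne x$ and $s>0$,
\begin{equation}\label{growth}
\ka\big(B(z,s)\big)\le C\big(s/d(z)\big)^{n-1}.
\end{equation}
\end{lemma}

\begin{proof}
If $f$ is either of the two radial profiles and $\varphi$ is a test function, then
\[
\int_M f(d)\Delta\varphi\,d\mu=-\int_{S_x}\int_0^\infty t^{n-1}f'(t)\,\p_t\varphi(\exp_xt\xi)\,\Theta(t,\xi)\,dt\,d\xi .
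\]
Integration by parts in $t$ gives $\Delta f(d)=\big(f''+\frac{n-1}df'\big)\mu-nB_nd^{n-1}f'\,\ka$, which is \eqref{lapl}. For $s\le d(z)/4$, \eqref{growth} follows by testing the first identity with a Lipschitz cutoff equal to $1$ on $B(z,s)$ and supported in $B(z,2s)$. For larger $s$ use $\ka(M)\le1$.
\end{proof}

\begin{lemma}\label{Lam}
For $0<s\le r$ we have $\La(s)\le C\frac rs\La(r)$ and $\delta(r)\le C\La(r)\log\frac e{\La(r)}$.
\end{lemma}

\begin{proof}
By Brendle's isoperimetric inequality \cite{br}, the perimeter of a bounded set of volume $V$ is at least $n(\s B_n)^{1/n}V^{(n-1)/n}$. Applied to balls this gives $(V_x^{1/n})'\ge(\s B_n)^{1/n}$ a.e., so $r\big(\s_x(r)^{1/n}-\s^{1/n}\big)$ is nondecreasing. The expression in parentheses is comparable to $\La(r)$, and the first claim follows. By \eqref{k1} and \eqref{k2},
\[
\delta(r)\le\frac1r\int_0^r\ka\{d>s\}\,ds\le\frac1r\int_0^r\min\Big\{1,C\frac rs\La(r)\Big\}ds,
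\]
which gives the second.
\end{proof}

Finally, we set
\begin{equation}\label{local}
\ka_r=\ka\big|_{\{r/16<d\le16r\}},\qquad p(r)=\ka_r(M),\qquad U_r=G\ka_r .
\end{equation}
By \eqref{rough} and \eqref{growth}, $U_r$ is continuous on $M$ and $G\ka$ is continuous on $M\setminus\{x\}$.

\section{Uniform heat kernel estimates}\label{heat}

A direct computation gives, for $a>0$,
\begin{equation}\label{moments}
\int_0^\infty k(a,s)\,ds=1,\qquad\int_0^\infty s\,k(a,s)\,ds=\frac{a^2}{2(n-2)} .
\end{equation}

\begin{prop}\label{exact}
For each $t>0$ and a.e.\ $y$,
\begin{equation}\label{duh}
H(x,y,t)=E(d(y),t)+\int_M\int_0^tk(d(z),s)\,H(z,y,t-s)\,ds\,d\ka(z).
\end{equation}
For all $y\ne x$,
\begin{equation}\label{riesz}
G(x,y)=c_2d(y)^{2-n}+G\ka(y).
\end{equation}
\end{prop}

\begin{proof}
Let $\varphi\in C_c^\infty(M)$ and $\varphi_s=e^{(t-s)\Delta}\varphi$. The functions $\varphi_s$, $|\nabla\varphi_s|$, $\Delta\varphi_s$ are bounded and $E$ has Gaussian decay, so \eqref{lapl} gives
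\[
\frac d{ds}\int_ME(d,s)\varphi_s\,d\mu=-\int_Mk(d,s)\varphi_s\,d\ka .
\]
As $s\to0$ the measures $E(d,s)\mu$ tend to the unit mass at $x$. Integration over $0<s<t$ gives \eqref{duh}. Integrating \eqref{duh} in $t$ and using \eqref{moments} we get \eqref{riesz} a.e., hence everywhere by continuity.
\end{proof}

In particular we recover the known bound $G(x,y)\ge c_2d(x,y)^{2-n}$, for every pair of points.

\begin{prop}\label{heatprop}
For each $t>0$ and a.e.\ $y$, with $D=d(y)$ and $R=D+\sqrt t$,
\begin{equation}\label{master}
\big|\s_x(R)H(x,y,t)-E(D,t)\big|\le C\Big(\delta(R)+\frac DR\,D^{n-2}U_D(y)\Big)E(D,2t).
\end{equation}
\end{prop}

\begin{proof}
By scaling assume $t=1$. Write $a=d(z)$, $l=d(z,y)$, and let $I_1(z)$, $I_2(z)$ be the parts of the inner integral in \eqref{duh} over $s\le\frac12$ and $s>\frac12$. By \eqref{k1},
\begin{equation}\label{split}
\theta(1)H(x,y,1)-E(D,1)=\int_{a\le1}\big(I_1-H(x,y,1)\big)d\ka+\int_{a>1}I_1\,d\ka+\int_MI_2\,d\ka .
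\end{equation}
For $a\le1$ and $s\le\frac12$, \eqref{gauss} gives $|H(z,y,1-s)-H(x,y,1)|\le C(a+s)e^{-D^2/6}$. By \eqref{moments} we also have $\int_{1/2}^\infty k\,ds\le Ca^2$, and so
\[
|I_1-H(x,y,1)|\le Ca\,e^{-D^2/6},\qquad a\le1 .
\]
Since $\frac{a^2}s+\frac{l^2}{1-s}\ge(a+l)^2\ge D^2$, we have
\[
k(a,s)H(z,y,1-s)\le Ce^{-D^2/6}\cdot a^ns^{-\frac n2-1}e^{-a^2/12s}\cdot(1-s)^{-\frac n2}e^{-l^2/30(1-s)} .
\]
It follows that $I_1\le Ca^{-1}e^{-D^2/6}$ for $a>1$, and that
\[
I_2\le Ce^{-D^2/6}\,a^ne^{-a^2/12}\,l^{2-n}\qquad\text{for all }z .
\]
If $l\ge D/2$ then $a\le3l$, so $I_2\le Ce^{-D^2/6}\min\{a,1/a\}$. If $l<D/2$ then $D/2<a<3D/2$, so $I_2\le Ce^{-D^2/6}\min\{D,1\}D^{n-2}G(y,z)$. Therefore \eqref{split} is bounded in absolute value by
\[
Ce^{-D^2/6}\big(\delta(1)+\min\{D,1\}D^{n-2}U_D(y)\big).
\]
By \eqref{k2} and \eqref{k3}, $\delta(1)+|\theta(1)-\s_x(R)|\le3R\,\delta(R)$. As $\min\{D,1\}\le2D/R$ and $Re^{-D^2/6}\le CE(D,2)$, we obtain \eqref{master}.
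\end{proof}

\section{Uniform Green function estimates}

\subsection{Reduction to an annulus}\label{reduction}

\begin{prop}\label{decomp}
For each $r>0$ we have, on $A_{r,2r}$,
\begin{equation}\label{dec}
\s_x(r)G(x,\cdot)=c_2d^{2-n}+U_r+e_r,\qquad|e_r|+r|\nabla e_r|\le C\delta(r)\,r^{2-n}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{riesz} and \eqref{k1} the identity holds with
\[
e_r(y)=\int_{d\le r/16}\big(G(z,y)-G(x,y)\big)d\ka(z)+\int_{d>16r}G(z,y)\,d\ka(z)+\big(\s_x(r)-\theta(\tfrac r{16})\big)G(x,y).
\]
This function is harmonic on $\{r/16<d<16r\}$. For $y\in A_{r/2,4r}$, \eqref{rough} bounds the first integrand by $Cd(z)r^{1-n}$ and the second by $Cd(z)^{2-n}\le Cr^{3-n}/d(z)$. Together with \eqref{k1}--\eqref{k3} this gives $|e_r|\le C\delta(r)r^{2-n}$ on $A_{r/2,4r}$. The bound for $\nabla e_r$ follows from the Cheng--Yau gradient estimate \cite{cy}.
\end{proof}

\begin{rk}
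We have $U_r\ge0$ and $\fint_{A_{r,2r}}(U_r+r|\nabla U_r|)\le Cp(r)r^{2-n}\le C\delta(r)r^{2-n}$. So the error is linear in $\delta$ from below, and also in the mean. The fractional powers come from peaks of $U_r$.
\end{rk}

\subsection{The potential of the defect measure}\label{potential}

The following is the main estimate of the paper.

\begin{prop}\label{key}
For each $r>0$,
\[
\sup_{A_{r,2r}}U_r\le C\,\Phi\big(p(r)\big)r^{2-n},\qquad\bigg(\fint_{A_{r,2r}}|\nabla U_r|^2d\mu\bigg)^{\frac12}\le C\,\Psi\big(p(r)\big)r^{1-n}.
\]
\end{prop}

\begin{proof}
By scaling let $r=1$. Write $U=U_1$ and $\la=p(1)$, which we may assume positive, and put $h=\la^{1/(n-2)}$. By \eqref{growth}, every ball of radius $s$ has $\ka_1$-measure at most $\min\{Cs^{n-1},\la\}$. Hence
\begin{equation}\label{apriori}
0\le U\le C\la^{\frac1{n-1}}\quad\text{on }M.
\end{equation}
In particular $U$ has finite energy. Testing $-\Delta U=\ka_1$ with $\min\{U,s\}$ gives
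\begin{equation}\label{energy}
\int_{U\le s}|\nabla U|^2d\mu\le s\la,\qquad s>0.
\end{equation}
These two bounds prove the proposition when $\la$ is bounded below. So we may assume that $\la$ is as small as we wish, depending on $n$ and $\s$.

\smallskip
\noindent\underline{Step 1: harmonic replacement.} By \eqref{lapl} the positive function $v=c_2d^{2-n}+U$ is harmonic on $\Omega=\{1/16<d<16\}$. On $\Omega$ define
\[
b=(v/c_2)^{\frac1{2-n}},\qquad f=d-b,\qquad F=|\nabla b|^2 .
\]
By \eqref{apriori}, $cU\le f\le CU$, and we may assume $f\le10^{-3}$. On $A_{1/12,12}$ we have $F\le C$ by \cite{cy}. Differentiating $c_2b^{2-n}=c_2d^{2-n}+U$ we get, a.e.\ on the same set,
\begin{equation}\label{compare}
|\nabla f|\le C(|\nabla U|+U),\qquad|\nabla U|\le C(|\nabla f|+f).
\end{equation}
By \eqref{rough}, $\int_\Omega(U+|\nabla U|)\,d\mu\le C\la$. Since $|\nabla d|=1$ a.e., it follows that
\begin{equation}\label{L1}
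\int_{A_{1/12,12}}|1-F|\,d\mu\le C\la .
\end{equation}

As $b^{2-n}$ is harmonic we have $\Delta b=(n-1)F/b$. Colding's formula \cite[Section 2]{c}, a pointwise consequence of the Bochner identity, states that
\[
\Delta(Fb^{2-n})=\tfrac12\,b^{-n}\big(|\Hess b^2-2Fg|^2+\Ric(\nabla b^2,\nabla b^2)\big)\ge0 .
\]
Thus $w=(1-F)v$ is superharmonic. Choose a smooth cutoff $\eta\ge0$ which is a function of $b$, equals $1$ on $A_{1/10,10}$, and is supported in $A_{1/12,12}$. Then $|\nabla\eta|+|\Delta\eta|\le C$. The positive measure $\nu_0=-\eta\Delta w\,\mu$ has mass $-\int w\Delta\eta\,d\mu\le C\la$, by \eqref{L1}. Representing $\eta w$ as the potential of $-\Delta(\eta w)$ and integrating by parts we get, for $y\in A_{1/8,8}$,
\[
w(y)=G\nu_0(y)+\int_Mw\,\big(2\langle\nabla G(y,\cdot),\nabla\eta\rangle+G(y,\cdot)\Delta\eta\big)d\mu\le G\nu_0(y)+C\la\,G(x,y).
\]
Let $\nu$ be a large multiple of the sum of $\nu_0$, $\ka_1$ and a mass $\la$ at $x$, and let $W=G\nu$. We have shown that
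\begin{equation}\label{W}
\nu(M)\le C\la,\qquad f+(1-F)_+\le W\quad\text{on }A_{1/8,8}.
\end{equation}

Now let $\zeta=\zeta(b)\in[0,1]$ be a smooth cutoff equal to $1$ on $\{1/4\le b\le4\}$ and supported in $\Omega'=\{1/6<b<6\}\subset A_{1/7,7}$. The function $u=\zeta f$ is Lipschitz and has compact support in $\Omega'$. The equation $|\nabla d|^2=1$ reads $2\langle\nabla b,\nabla f\rangle+|\nabla f|^2=1-F$, so by \eqref{W}
\begin{equation}\label{transport}
2\langle\nabla b,\nabla u\rangle+\zeta|\nabla f|^2=\zeta(1-F)+2\zeta'Ff\le CW\qquad\text{a.e.\ on }\Omega'.
\end{equation}

\smallskip
\noindent\underline{Step 2: potentials on tubes.} The vector field $\nabla b$ is divergence free for the measure $\tilde\mu=b^{1-n}\mu$, which is comparable to $\mu$ on $\Omega'$. For $h\le\rho\le1$, call a Borel set $T\subseteq\Omega'$ a \emph{$\rho$-tube} if
\[
\int_{T\cap\{b\in J\}}F\,d\tilde\mu\le\rho^{n-1}|J|\qquad\text{for every interval }J .
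\]
Let $L(\rho)=1$ if $n\ge4$ and $L(\rho)=\log(e/\rho)$ if $n=3$. We claim that
\begin{equation}\label{tube}
\int_TW\,d\mu\le C\la\rho^2L(\rho)\qquad\text{for every $\rho$-tube }T.
\end{equation}
Since $b$ is $C$-Lipschitz on $\Omega'$, for any ball we have
\begin{equation}\label{tubeball}
\int_{T\cap B(z,s)}F\,d\mu\le C\min\{s^n,\rho^{n-1}s,\rho^{n-1}\}.
\end{equation}
Summing over dyadic $s\le1$ we find
\[
\int_TF\,G(z,\cdot)\,d\mu\le C\rho^{n-1}+C\sum_s\min\{s^2,\rho^{n-1}s^{3-n}\}\le C\rho^2L(\rho).
\]
Integration against $\nu$ takes care of the part of $T$ where $F\ge\frac12$. On $X=\Omega'\cap\{F<\frac12\}$ we have $W>\frac12$. By \eqref{rough} and Bishop's inequality,
\[
\tfrac12\mu(X)\le\int_XW\,d\mu\le C\la\,\mu(X)^{2/n}.
\]
Therefore
\begin{equation}\label{bad}
\mu(X)\le Ch^n,\qquad\int_XW\,d\mu\le C\la h^2,
\end{equation}
and \eqref{tube} follows, since $h\le\rho$.

\smallskip
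\noindent\underline{Step 3: the superlevel sets of $u$ are tubes.} On the regular part $\Sigma_t=\{b=t,\ F>0\}$ of a level set, $1/6<t<6$, consider the flux measure $m_t=b^{1-n}|\nabla b|\,\mathcal H^{n-1}$. Let $S\subseteq\Sigma_t$ be a Borel set with $m_t(S)=\rho^{n-1}$. Let $T$ be the union of the flow lines of $-\nabla b$ issuing from $S$, each followed as long as $b>1/6$.

On these lines $b$ is strictly decreasing, so their parametrization by initial point and time is injective. Since the flow preserves $\tilde\mu$, this parametrization carries the product of $m_t$ and Lebesgue measure to $\tilde\mu|_T$. Along each line $b$ decreases at the rate $F$, and therefore $T$ is a $\rho$-tube. Since $\tilde\mu(T)<\infty$, almost every line reaches $\{b=1/6\}$, where $u=0$, in finite time. By \eqref{transport} and \eqref{tube},
\[
\int_Su\,dm_t=\int_T\langle\nabla b,\nabla u\rangle\,d\tilde\mu\le C_1\la\rho^2L(\rho).
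\]
So $S$ cannot be contained in the set
\[
T_\rho=\big\{u>C_1\la\rho^{3-n}L(\rho)\big\}.
\]
As $m_t$ has no atoms, this means that $m_t(T_\rho\cap\Sigma_t)<\rho^{n-1}$ for every $t$. By the coarea formula, \emph{$T_\rho$ is a $\rho$-tube} whenever $h\le\rho\le1$.

\smallskip
\noindent\underline{Step 4: the pointwise bound.} Let $y\in A_{1,2}$ and $B=B(y,Kh)$, with $K\ge1$. By \eqref{tubeball} and \eqref{bad} we have $\mu(B\cap T_h)\le CKh^n$, whereas $\mu(B)\ge\s B_nK^nh^n$. Fix $K=K(n,\s)$ so large that $B\not\subseteq T_h$. For small $\la$ we have $u=f$ on $B$. Since $f$ is $C$-Lipschitz there,
\[
U(y)\le Cf(y)\le C\la h^{3-n}L(h)+Ch\le C\Phi(\la).
\]

\smallskip
\noindent\underline{Step 5: the gradient bound.} For $n=3$ it follows from Step 4 and \eqref{energy}. For $n\ge4$ take $\rho=\la^{1/(n-1)}\ge h$, so that $T_\rho=\{u>C_1\rho^2\}$. Since $\int\langle\nabla b,\nabla(u-C_1\rho^2)_+\rangle\,d\tilde\mu=0$, integration of \eqref{transport} over $T_\rho$ gives $\int_{T_\rho}\zeta|\nabla f|^2d\mu\le C\int_{T_\rho}W\,d\mu$. Using \eqref{compare}, $f^2\le W$ and \eqref{tube}, we get
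\[
\int_{A_{1,2}\cap T_\rho}|\nabla U|^2d\mu\le C\la\rho^2 .
\]
On $A_{1,2}\setminus T_\rho$ we have $U\le C\rho^2$, and \eqref{energy} gives the same bound. Finally $\la\rho^2=\Psi(\la)^2$.
\end{proof}

\section{Proofs of Theorem \ref{main1} and Theorem \ref{main2}: inequalities}\label{ineq}

The functions $\Phi$ and $\Psi$ are increasing and concave on $[0,1]$, and both dominate $c\la\log(e/\la)$. Let $0<r\le R$. By \eqref{k1}--\eqref{k3} and Lemma \ref{Lam},
\[
p(r)\le16\,\delta(r)\le16\frac Rr\delta(R),\qquad p(r)\le\La(r/16)\le C\frac Rr\La(R).
\]
By concavity,
\begin{equation}\label{conc}
\frac rR\,\Phi\big(p(r)\big)\le C\min\big\{\Phi(\delta(R)),\Phi(\La(R))\big\}.
\end{equation}

Propositions \ref{heatprop} and \ref{key}, together with \eqref{conc}, give \eqref{H2}. They also give \eqref{H1}, because $\delta(R)\le C\Phi(\La(R))$ by Lemma \ref{Lam}, and $(\s_x(R)-\s)H\le C\La(R)E(d,2t)$. Both inequalities are obtained for a.e.\ $y$, and extend to all $y$ by continuity. Since $\La(d+\sqrt t)\le\La(d)$, inserting \eqref{H1} in \eqref{Ga} gives \eqref{G1} and its analogue for $G_\alpha$.

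By Propositions \ref{decomp} and \ref{key} and by \eqref{rough}, the left side of \eqref{DG1} is at most
\[
C\big(\La(r)+\delta(r)+\Psi(p(r))\big)r^{1-n}\le C\Psi(\La(r))\,r^{1-n}.
\]

Since $n(n-2)V_x(d)d^{-2}=\s_x(d)/(c_2d^{2-n})$, the same two propositions with $r=d(y)$ give \eqref{G2}. For $q$ in the stated range we have $\Phi(\la)^q\le C_q\la$. By \eqref{k3} the series in \eqref{sum} is then bounded by a multiple of $\int_0^\infty\delta(r)\,dr/r=2(1-\s)$. \qed

\section{Proofs of Theorem \ref{main1} and Theorem \ref{main2}: sharpness}\label{sharp}

Fix $n\ge3$ and $\s\in(0,1)$, and put $m=n-1$, $\vartheta_*=(1+\s)/2$. The \emph{density} of a metric $\gamma$ on $\Sp^m$ is $\vartheta(\gamma)=\Vol(\gamma)/(nB_n)$, that is, the volume ratio of the cone $dr^2+r^2\gamma$. We will choose small constants $\beta$ and then $\e\le\beta$, depending only on $n,\s$. The parameter $h$ will tend to $0$, and is always assumed small. Until $\e$ is fixed, $C$ and $c$ do not depend on it.

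\subsection{The cross sections}

Fix a smooth nonincreasing $\eta:[0,\infty)\to[0,1]$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $\rho\ge0$ let
\[
S=\sqrt{h^2+\rho^2},\qquad K=1+\beta hS^{-3}\eta(\rho),\qquad\phi''=-K\phi,\quad\phi(0)=0,\quad\phi'(0)=1 .
\]
Since $\int_0^\infty\rho hS^{-3}d\rho=1$, variation of constants gives $\phi=\sin\rho+O(\beta\rho)$ and $\phi'=\cos\rho+O(\beta)$ on $[0,2]$, uniformly in $h$. The first zero of $\phi'$ is $\rho_*=\frac\pi2+O(\beta)$, and $K=1$ near $\rho_*$. So the double of $d\rho^2+\phi^2g_{\Sp^{m-1}}$, $0\le\rho\le\rho_*$, is a smooth metric $\gamma=\gamma_{h,\beta}$ on $\Sp^m$. We let $\rho$ be the distance from one of its two poles.

As $K$ is nonincreasing, $1-\phi'^2=\int_0^\rho2K\phi\phi'\ge K\phi^2$ on $[0,\rho_*]$. Thus all sectional curvatures are at least $K$, extended to the double by reflection, and
\begin{equation}\label{ricg}
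\Ric_\gamma\ge(m-1)K\gamma,\qquad1-C\beta\le\vartheta(\gamma)\le1 .
\end{equation}
Fix $\beta$ so small that $\vartheta(\gamma_{h,\beta'})\ge\vartheta_*^{1/2}$ for $0\le\beta'\le\beta$. If $\varsigma^2\gamma_{h,\beta'}$ has density in $[\s,\vartheta_*]$, then
\begin{equation}\label{scale}
\s^{1/m}\le\varsigma\le\varsigma_*:=\vartheta_*^{1/2m}<1 .
\end{equation}

Next put
\[
Q=hS^{-m-1}+S^{1-m},\qquad q(\rho)=\phi^{1-m}\int_0^\rho Q\phi^{m-1},\qquad\psi_0(\rho)=\int_\rho^\infty\eta(2t)q(t)\,dt .
\]
We have $0\le q\le C\rho S^{-m}$ and $q'=Q-(m-1)q\phi'/\phi$. Hence $\psi_0$ is a smooth function on $\Sp^m$, supported in $\{\rho\le\frac12\}$, where it satisfies
\begin{equation}\label{psi0}
0\le\psi_0\le C\int_\rho^1S^{1-m},\qquad|\nabla\psi_0|\le CS^{1-m},\qquad|\Hess\psi_0|\le CS^{-m}.
\end{equation}
Moreover $-\Delta_\gamma\psi_0=Q$ on $\{\rho\le\frac14\}$.

\subsection{The lenses}

We use two lengths: $\ell=\frac1{10}$ (a \emph{long} lens), and, only when $n\ge4$, $\ell=h$ (a \emph{short} lens). The \emph{strength} of the lens is $\la=h^m/\ell$. Put
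\[
a=\e h^m\ell^{-2},\qquad\psi=a\psi_0,\qquad\tau=C_0a,
\]
where $C_0=C_0(n,\s)$ is chosen below. For both lengths \eqref{psi0} gives
\begin{equation}\label{psi}
a\le\e,\qquad0\le\psi\le C\e,\qquad|\nabla\psi|\le C\e h\ell^{-2},\qquad|\Hess\psi|+|\nabla\psi|^2\le C\e K .
\end{equation}
For the last bound, note that $aS^{2-m}\le\e$, and that $aS^{-m}$ is at most $100\e$ for a long lens and at most $\e hS^{-3}$ for a short one.

Let $\chi(s)$ be smooth, with $\chi=0$ for $s\le0$, $0\le\chi'\le1$, $\chi'=1$ on $[\frac\ell3,\frac{2\ell}3]$ and $\chi'=0$ for $s\ge\ell$. For $\varsigma$ as in \eqref{scale}, the lens is the metric on $\R\times\Sp^m$ given by
\begin{equation}\label{lens}
g=w^2ds^2+\varsigma^2e^{2s+2\chi\psi}\gamma,\qquad w=e^{s+\tau\chi}(1+\chi'\psi).
\end{equation}
In the variable $r=e^{s+\tau\chi}$ it is the cone over $\gamma^-=\varsigma^2\gamma$ for $s\le0$, and the cone over $\gamma^+=\varsigma^2e^{2\chi(\ell)(\psi-\tau)}\gamma$ for $s\ge\ell$.

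\begin{lemma}\label{lenslem}
If $C_0$ is large and then $\e$ is small, the metric \eqref{lens} has $\Ric\ge0$, and
\begin{equation}\label{core}
\Ric\ge c\,\e\,\ell^{-2}g\qquad\text{on }\ \big\{\tfrac\ell3\le s\le\tfrac{2\ell}3,\ \rho\le2h\big\}.
\end{equation}
Moreover $\vartheta(\gamma^+)=e^{-\la'}\vartheta(\gamma^-)$, where $0\le\la'\le C\la$ and $\la'$ does not depend on $\varsigma$.
\end{lemma}

\begin{proof}
Let $g_s$ be the metric induced on $\{s\}\times\Sp^m$, and $\bN=w^{-1}\p_s$. The second fundamental form of this slice is $kg_s$, where $k=e^{-s-\tau\chi}$ is constant on the slice. By the Codazzi equation $\Ric(\bN,X)=0$ for $X$ tangent to the slice. The Riccati and Gauss equations give
\[
\Ric(\bN,\bN)=-\frac{\Delta_{g_s}w}w-m\Big(\frac{k'}w+k^2\Big),\qquad\Ric|_{T\Sp^m}=\Ric_{g_s}-\frac{\Hess_{g_s}w}w-\Big(\frac{k'}w+mk^2\Big)g_s .
\]
With $Y=1+\chi'\psi$ and $\hat\gamma=k^2g_s=\varsigma^2e^{2\chi(\psi-\tau)}\gamma$, these become
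\begin{align}
\Ric(\bN,\bN)&=\frac{\chi'k^2}Y\big(-\Delta_{\hat\gamma}\psi-m\psi+m\tau\big),\label{ricN}\\
\Ric|_{T\Sp^m}&=\Ric_{\hat\gamma}-\frac{\chi'}Y\Hess_{\hat\gamma}\psi-\Big(m-\frac{1+\tau\chi'}Y\Big)\hat\gamma .\label{ricT}
\end{align}

Whatever the value of $C_0$, for small $\e$ we have $|\chi(\psi-\tau)|\le\frac14$. Now
\[
\Delta_{\hat\gamma}\psi=\varsigma^{-2}e^{-2\chi(\psi-\tau)}\big(\Delta_\gamma\psi+(m-2)\chi|\nabla\psi|^2\big).
\]
The gradient term is absent for $m=2$. For $m\ge3$ we have $\chi|\nabla\psi|^2\le C\ell a^2S^{2-2m}\le C\e aQ$. Also $m\psi_0\le\frac18S^{1-m}+C$, by \eqref{psi0}. Hence $-\Delta_{\hat\gamma}\psi-m\psi$ is at least $\frac18aQ-Ca$ on $\{\rho\le\frac14\}$, and at least $-Ca$ elsewhere, with $C$ independent of $C_0$. Take $C_0=C$. Then \eqref{ricN} is nonnegative, and on the set in \eqref{core} it is at least $cah^{-m}=c\e\ell^{-2}$.

By \eqref{ricg}, \eqref{psi} and the formulas for a conformal change, \eqref{ricT} is at least
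\[
\big((m-1)K-C\e K-(m-1)\varsigma_*^2\big)\gamma\ge cK\gamma
\]
for small $\e$. Since $K\ge ch^{-2}\ge c\ell^{-2}$ for $\rho\le2h$, both curvature bounds follow.

Finally, $e^{-\la'}$ is the average of $e^{m\chi(\ell)(\psi-\tau)}$ over $(\Sp^m,\gamma)$, so $\la'\le m\ell\tau\le C\la$. Since $m(\psi-\tau)\le-\Delta_{\hat\gamma}\psi$, the volume of $\hat\gamma$ is nonincreasing in $s$, and so $\la'\ge0$.
\end{proof}

\subsection{The manifolds}

The next lemma is a version of \cite[Lemma 2.1]{cn}; see also \cite{p}. A proof is included in the Appendix.

\begin{lemma}\label{slow}
Let $\gamma_t$, $0\le t\le1$, be a smooth path of metrics on $\Sp^m$ of equal volumes, with $\Ric_{\gamma_t}>(m-1)\gamma_t$, and let $0<\varkappa<1$. There is a metric with $\Ric\ge0$ on $(0,\infty)\times\Sp^m$ which is the cone over $\gamma_0$ near $r=0$, and which for large $r$ is isometric to the end of the cone over $\varkappa^2\gamma_1$.
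\end{lemma}

The outer cross section of one lens can be joined in this way to the inner cross section of any other lens of smaller density, provided both densities lie in $[\s,\vartheta_*]$. Indeed, deform $e^{2\chi(\ell)\psi}\gamma_{h,\beta}$ to $\gamma_{h,\beta}$ by decreasing the exponent. Then let $\beta$ decrease to $0$, which gives the round metric, and let it increase again with the new value of $h$. By \eqref{ricg} and \eqref{psi}, all these metrics have density at least $\vartheta_*^{1/2}$ and, for small $\e$, Ricci curvature greater than $(m-1)\varsigma_*^2$. After rescaling to a common density in $[\s,\vartheta_*]$, their Ricci curvature is greater than $m-1$.

Take a sequence of lenses with strengths $\la_j$, where $\sum\la_j$ is so small that the numbers
\[
\vartheta_j=\s\exp\sum_{i\ge j}(\la_i+\la_i')
\]
are less than $\vartheta_*$. Choose $\varsigma$ for the $j$-th lens so that its inner density is $\vartheta_j$. Its outer density is then $e^{\la_j}\vartheta_{j+1}>\vartheta_{j+1}$.

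Start with a rotationally symmetric metric on $\R^n$, with concave warping function, which outside a compact set is a cone of density $\vartheta_*$. Using Lemma \ref{slow}, pass from this cone to a rescaled copy of the first lens, then to a rescaled copy of the second, and so on. Exactly conical regions of any length can be left on both sides of each lens. We take them so long that, when the metric is rescaled to give the $j$-th lens the form \eqref{lens},
\begin{itemize}
\item[(i)] the inner cone extends from $r=1$ down to some $r_0\le\la_j^2$, and the compact region bounded by $\{r=r_0\}$, which we call the \emph{cap}, has diameter at most $\la_j^2$;
\item[(ii)] the outer cone extends at least to $r=3/\la_j$.
\end{itemize}
The result is a complete smooth metric on $\R^n$ with $\Ric\ge0$.

\begin{lemma}\label{mass}
If $\e$ is small enough the following holds, with constants which may now depend on $\e$. The asymptotic volume ratio is $\s$. Fix any $x$, let $j$ be large, rescale as above, and write $h,\ell,\la$ for the parameters of the $j$-th lens. Then the set $Z=\{-4h\le s\le2\ell,\ \rho\le2h\}$ lies in $A_{9/10,\,7/5}$, and for $\frac12\le r\le2$
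\begin{equation}\label{three}
\delta(r)\le C\la,\qquad\La(r)\le C\sum_{i\ge j}\la_i,\qquad\ka(Z)\ge c\,h^{n-1}.
\end{equation}
\end{lemma}

\begin{proof}
For large $j$ the point $x$ lies in the cap, and $\la^2\le h^3$. By (i), $d$ differs from the radial coordinate by at most $\la^2$ on the inner cone. The location of $Z$ follows from this and from $w\le e^s(1+C\e)$. By Bishop's inequality the cap has volume at most $B_n\la^{2n}$, so $\s_x(\la)\le\vartheta_j+C\la$. By (ii), the ball $B(x,2/\la)$ does not change if the outer cone is continued forever, so $\theta(1/\la)\ge\vartheta(\gamma^+)\ge\vartheta_j-C\la$. Therefore
\[
\vartheta_j-C\la\le\theta(t)\le\s_x(t)\le\vartheta_j+C\la,\qquad\la\le t\le1/\la .
\]
Letting $j\to\infty$ we see that the asymptotic volume ratio is $\s$. The first two bounds in \eqref{three} also follow, since the radii outside $[\la,1/\la]$ contribute at most $C\la$ to $\delta(r)$.

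For the last bound we follow the geodesics which enter the core of the lens. Let $P=\{1-2h<r<1-h,\ \rho<h\}$, a subset of the inner cone with $\mu(P)\ge ch^n$. Let $\Xi\subseteq S_x$ be the set of directions whose geodesics meet $P$ before their cut time. Fix $\xi\in\Xi$, and let $\omega$ be the angle between the velocity $V$ of its geodesic and $\bN$.

By (i), a minimizing geodesic from $x$ to $P$ stays in $\{r<1\}$. After leaving the cap it is a geodesic of the cone, along which $r\sin\omega$ is constant and at most $h^3$. So its continuation reaches $\{s=0\}$ at a time $t_0=t_0(\xi)\in[\frac12,2]$. On $[t_0-3h,t_0]$ we have $\omega\le Ch^3$ and $\rho\le h+Ch^3$, and this interval contains all the times, before the cut time, which the geodesic spends in $P$. Computing $\mu(P)$ in polar coordinates and using the monotonicity of $\Theta$, we get
\begin{equation}\label{enter}
\int_\Xi\Theta(t_0-3h,\xi)\,d\xi\ge ch^{n-1}.
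\end{equation}

Continue the geodesic beyond $t_0$, whether or not it remains minimizing. Since $\nabla_\bN\bN=-\nabla^{g_s}\log w$,
\[
\frac d{dt}\cos\omega=k\sin^2\omega-\cos\omega\,\langle V,\nabla^{g_s}\log w\rangle .
\]
By \eqref{psi} it follows that $\dot\omega\le C\e h\ell^{-2}$ a.e. As long as $\omega\le\pi/3$ and $s\le2\ell$, we have $c\le\dot s\le C$ and $|\dot\rho|\le C\omega$. So, for small $\e$, the geodesic reaches $s=\ell$ and $s=2\ell$ at times $t_1<t_2\le t_0+C\ell$, with $t_2-t_1\ge c\ell$. Up to time $t_2$ it satisfies
\[
\omega\le Ch^3+C\e h/\ell<\pi/3,\qquad\rho\le h+Ch^3+C\e h\le2h .
\]
We now fix $\e$. The geodesic lies in $Z$ during $[t_0-3h,t_2]$, and by \eqref{core} $\int_{t_0}^{t_1}\Ric(V,V)\,dt\ge c/\ell$.

Before the cut time, the function $u=-\p_t\log\Theta\ge0$ satisfies $(t^2u)'\ge t^2\Ric(V,V)$, by the Riccati inequality. If $t_2$ precedes the cut time, then $u\ge c/\ell$ on $[t_1,t_2]$, and
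\[
\Theta(t_2,\xi)\le e^{-c}\,\Theta(t_0-3h,\xi).
\]
Otherwise $\Theta(t_2,\xi)=0$, and the same inequality holds. Together with \eqref{kappa} and \eqref{enter} it gives $\ka(Z)\ge ch^{n-1}$.
\end{proof}

\subsection{Conclusion}

In the setting of Lemma \ref{mass}, suppose first that $n\ge4$ and the lens is short. Then $\la=h^{n-2}$ and $Z$ has diameter at most $Ch$. For any $y\in Z$,
\[
\int_ZG(y,z)\,d\ka(z)\ge ch^{2-n}\ka(Z)\ge ch=c\,\Phi(\la).
\]
Suppose next that $n=3$, so that the lens is long and $\la=10h^2$. The axis $Z\cap\{\rho=0\}$ is a curve of length comparable to $1$, and each $z\in Z$ lies within distance $Ch$ of it. So the integral of $d(\cdot,z)^{-1}$ along the axis is at least $c\log(1/h)$. By Fubini's theorem there is $y$ on the axis with
\[
\int_ZG(y,z)\,d\ka(z)\ge c\,\ka(Z)\log(1/h)\ge c\,\Phi(\la).
\]
In both cases $\la=o(\Phi(\la))$. By \eqref{dec} with $r=d(y)$ and by \eqref{three}, for large $j$ there is $y\in Z$ such that
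\begin{equation}\label{low1}
\s_x(d)\,G(x,y)-c_2d^{2-n}\ge c\,\Phi(\la_j)\,d^{2-n}.
\end{equation}

Now let $n\ge3$ and let the lens be long, so that $\la=10h^{n-1}$. The set $Z$ is covered by $C/h$ balls of radius $Ch$. Hence $\varphi=(1-d(\cdot,Z)/h)_+$, which is supported in $A_{3/4,\,3/2}$, satisfies $\int|\nabla\varphi|^2d\mu\le Ch^{n-3}$. By \eqref{lapl},
\[
ch^{n-1}\le\int_M\varphi\,d\ka=\int_M\big\langle\nabla\varphi,\nabla\big(\s G(x,\cdot)-c_2d^{2-n}\big)\big\rangle d\mu ,
\]
and the Cauchy--Schwarz inequality gives
\begin{equation}\label{low2}
\bigg(\fint_{A_{3/4,3/2}}\big|\nabla\big(\s G(x,\cdot)-c_2d^{2-n}\big)\big|^2d\mu\bigg)^{\frac12}\ge ch^{\frac{n+1}2}\ge c\,\la_j^{\frac{n+1}{2(n-1)}} .
\end{equation}

For Theorem \ref{main1} take $\la_j=2^{-j}$, $j\ge j_0$. Alternate short and long lenses if $n\ge4$, and use long lenses if $n=3$. Then $\La(r)\le C\la_j$ in \eqref{three}. In particular $\s_x(d)$ can be replaced by $\s$ in \eqref{low1}, and \eqref{S1} follows from \eqref{low1} and \eqref{low2}, by scale invariance.

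For Theorem \ref{main2} take $\la_j=1/(j\log^2j)$, $j\ge j_0$, with short lenses if $n\ge4$ and long lenses if $n=3$. The points given by \eqref{low1} lie in distinct dyadic annuli. So the series \eqref{sum} dominates a tail of $c\sum_j\Phi(\la_j)^q$. This diverges for $q<n-2$ when $n\ge4$, and for $q\le1$ when $n=3$. \qed

\appendix
\section{Proof of Lemma \ref{slow}}

By Moser's theorem \cite{mo} we may assume, after pulling back by an isotopy, that all the $\gamma_t$ have the same volume form. After a reparametrization the path extends smoothly to $t\in\R$, constant for $t\le0$ and for $t\ge1$. Let $\iota$ be smooth and nonincreasing, equal to $1$ for $t\le-1$ and to $\varkappa$ for $t\ge2$, with $\iota'<0$ on $[0,1]$. For large $L$ put
\[
t=\frac{\log r}L,\qquad f(r)=\int_0^r\iota\Big(\frac{\log u}L\Big)du,\qquad g=dr^2+f(r)^2\gamma_t .
\]
The function $f$ is concave, with $\varkappa\le f'\le1$. Where $t\notin[0,1]$ the metric is a warped product with $\Ric\ge0$, and its two ends are as required.

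Let $t\in[0,1]$, and let $X$ be a unit vector tangent to $\Sp^m$. The tensor $\p_r\gamma_t$ is trace free. The Riccati, Codazzi and Gauss equations give, with constants independent of $L$,
\[
\Ric(\p_r,\p_r)=-m\frac{f''}f-\frac14|\p_r\gamma_t|_{\gamma_t}^2\ge\frac1{r^2}\Big(\frac cL-\frac C{L^2}\Big),
\]
\[
|\Ric(\p_r,X)|\le\frac C{Lr^2},\qquad\Ric(X,X)\ge\frac1{r^2}\Big(c-\frac CL\Big).
\]
For large $L$ the product of the two diagonal terms exceeds the square of the mixed term, and so $\Ric>0$. \qed

\begin{thebibliography}{FMQ}
\bibitem[AG]{ag} U. Abresch, D. Gromoll, \emph{On complete manifolds with nonnegative Ricci curvature}, J. Amer. Math. Soc. 3 (1990), 355--374.
\bibitem[BP]{bp} C. Breiner, J. Park, \emph{Quantitative rigidity using Colding's monotonicity formulas for Ricci curvature}, arXiv:2506.08317.
\bibitem[Br]{br} S. Brendle, \emph{Sobolev inequalities in manifolds with nonnegative curvature}, Comm. Pure Appl. Math. 76 (2023), 2192--2218.
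\bibitem[CC]{cc} J. Cheeger, T. H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996), 189--237.
\bibitem[ChY]{chy} J. Cheeger, S.-T. Yau, \emph{A lower bound for the heat kernel}, Comm. Pure Appl. Math. 34 (1981), 465--480.
\bibitem[CY]{cy} S.-Y. Cheng, S.-T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. 28 (1975), 333--354.
\bibitem[C]{c} T. H. Colding, \emph{New monotonicity formulas for Ricci curvature and applications. I}, Acta Math. 209 (2012), 229--263.
\bibitem[CM]{cm} T. H. Colding, W. P. Minicozzi II, \emph{Large scale behavior of kernels of Schr\"odinger operators}, Amer. J. Math. 119 (1997), 1355--1398.
\bibitem[CN]{cn} T. H. Colding, A. Naber, \emph{Characterization of tangent cones of noncollapsed limits with lower Ricci bounds and applications}, Geom. Funct. Anal. 23 (2013), 134--148.
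\bibitem[FMQ]{fmq} L. Fontana, C. Morpurgo, L. Qin, \emph{Sharp estimates and inequalities on Riemannian manifolds with Euclidean volume growth}, J. Geom. Anal. 36 (2026), article 158; arXiv:2412.05638.
\bibitem[G]{g} A. Grigor'yan, \emph{Upper bounds of derivatives of the heat kernel on an arbitrary complete manifold}, J. Funct. Anal. 127 (1995), 363--389.
\bibitem[HLZ]{hlz} Z. Huang, B. Luo, J. Zhou, \emph{Quantitative rigidity of Ricci nonnegative manifolds via the regular Green constant}, arXiv:2610.36998.
\bibitem[LiH]{hli} H. Li, \emph{Sharp heat kernel bounds and entropy in metric measure spaces}, arXiv:1601.03594.
\bibitem[Li]{li} P. Li, \emph{Large time behavior of the heat equation on complete manifolds with non-negative Ricci curvature}, Ann. of Math. 124 (1986), 1--21.
\bibitem[LTW]{ltw} P. Li, L.-F. Tam, J. Wang, \emph{Sharp bounds for the Green's function and the heat kernel}, Math. Res. Lett. 4 (1997), 589--602.
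\bibitem[LY]{ly} P. Li, S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.
\bibitem[Mo]{mo} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. 120 (1965), 286--294.
\bibitem[P]{p} G. Perelman, \emph{A complete Riemannian manifold of positive Ricci curvature with Euclidean volume growth and nonunique asymptotic cone}, in: Comparison Geometry, MSRI Publ. 30, Cambridge Univ. Press, 1997, 165--166.
\end{thebibliography}
\end{document}
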